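\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ONH}{\mathsf{ONH}}
\newcommand{\OPol}{\mathsf{OPol}}
\newcommand{\OL}{\mathsf{O}\Lambda}
\newcommand{\op}{\mathrm{op}}
\newcommand{\maps}{\colon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
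\DeclareMathOperator{\tr}{tr}

\title[Odd derived superequivalences from Koszul complexes]{Derived superequivalences for odd $\mathfrak{sl}_2$-categorifications from Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ebert, Lauda, and Vera, found independently by Brundan and Kleshchev, that the odd Chuang-Rouquier complex is invertible on the homotopy category of every integrable 2-representation. The proof starts from the defining relations and takes place in the given 2-representation. It rests on the acyclicity of a Koszul complex for the odd nilHecke algebra and of a shifted Chuang-Rouquier complex. The same argument proves the even theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field of characteristic different from $2$. Modules over the double covers of the symmetric groups carry, through quiver Hecke superalgebras \cite{KKT,KKO,KKO2}, categorical actions of both the even and the odd form of $\mf{sl}_2$. By work of Kleshchev and Livesey \cite{KL}, Brou\'e's abelian defect conjecture for these groups follows once the simple reflections are lifted to derived equivalences. The lift of a reflection is an explicit complex
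\[
\Theta 1_\lambda=\Bigl(\cdots\to F^{(\lambda+r)}E^{(r)}1_\lambda\to F^{(\lambda+r+1)}E^{(r+1)}1_\lambda\to\cdots\Bigr),
\]
and the difficulty is to prove that it is invertible. In this article we give a direct proof.

\subsection{Chuang-Rouquier equivalences}
In the even case, invertibility was proved by Chuang and Rouquier \cite{CR} and extended to additive 2-representations by Rouquier \cite{Rou}. Other proofs are due to Cautis, Kamnitzer, and Licata \cite{CKL} and to Vera \cite{Vera}. These arguments have two stages. One first computes $\Theta$ on a categorification of each simple $\mf{sl}_2$-module, or on the objects generated by a highest weight object. One then passes to a general 2-representation. The recent analog for the nil-Brauer category \cite{BSW} also begins with a computation in cyclotomic quotients.

\subsection{Odd CR-equivalences}
The odd 2-category $\mf U$ was introduced by Ellis and Lauda \cite{EL}, and we use the presentation of Brundan and Ellis \cite{BE2}. The following is the main theorem of Ebert, Lauda, and Vera \cite{ELV}. It was obtained independently by Brundan and Kleshchev \cite{BK}.

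\medskip
\noindent\textbf{Theorem.}
\emph{For every integrable 2-representation $\cV$ of $\mf U$ and every $\lambda\in\Z$, the complex $\Theta1_\lambda$ induces an equivalence $K^b(\cV_\lambda)\to K^b(\cV_{-\lambda})$.}
\medskip

Both proofs follow the two stages above, and in the odd case the first stage is long. It is carried out with deformed cyclotomic quotients in \cite{ELV} and with odd Grassmannian bimodules in \cite{BK}. Our proof has neither stage. It does not use the nondegeneracy of $\mf U$, odd Schur polynomials, or the second adjunction between $E$ and $F$, and it never requires the value of a sign. Beyond elementary homological algebra, the only result we quote for it is the description of the odd nilHecke algebra as a matrix algebra \cite{EKL}.

\subsection{Specifics}
We glue the weight categories $\cV_\lambda$ into one category $\cP$, in which a morphism $N\to M$ is a morphism $N\to F^{(s)}M$ of $\cV$. Every object $M$ gives two complexes over $\cP$,
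\[
TM=\bigl(M\to EM\to E^{(2)}M\to\cdots\bigr),\qquad
SM=\bigl(\cdots\to F^{[2]}M\to FM\to M\bigr),
\]
where $F^{[r]}$ is a grading shift of $F^{(r)}$. The functor $\Theta$ is $T$ followed by the right adjoint of the inclusion of $\cV_{-\lambda}$ in $\cP$. If $M$ has weight $\lambda$ and $L$ has weight $\mu$, then in $K^b(\cP)$ we have
\begin{align*}
\Hom^*(L,SM)=\Hom^*(TM,L)&=0&&\text{if }\mu\neq\lambda,\\
\Hom^*(L,TM)&=0&&\text{if }\lambda+\mu<0,\\
\Hom^*(SM,L)&=0&&\text{if }\lambda+\mu>0.
\end{align*}
The theorem is a formal consequence of these vanishing statements. The first line is the exactness of a Koszul complex, proved in Section~\ref{sec:nil} by sorting permutations by their descents. The second follows from one identity for partial traces, proved in Section~\ref{sec:2cat}. The third is the second for the opposite category. Section~\ref{sec:braid} assembles the proof, and Section~\ref{sec:app} records consequences.

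Several ingredients have precedents. The complexes $S$ and $T$ are modeled on Koszul duality \cite{BGS}, and an even relative of our Koszul complex is the complex of digons in \cite{DW}. Shifted Rickard complexes were introduced by Cautis \cite{Cau}. For singular Soergel bimodules, their contractibility in the range we need is contained in \cite[Proposition 2.31]{HRW}. Our partial trace is, up to normalization, the one given by the leftward cap of \cite{BE2}. The identities it satisfies are forms of the $\mf{sl}_2$ relations of \cite{Lau,EL}, which Brundan \cite{Bru} and Brundan and Ellis \cite{BE2} deduced from the inversion relation. We prove the little that we need. The last step compares semiorthogonal decompositions \cite{Bon}, as in the theory of windows \cite{HL}; Tseu \cite{Tseu} relates windows to Rickard complexes in a geometric setting. We have not seen the category $\cP$ used to prove invertibility.

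\section{Super theory}

We use the language of \cite{BE1}. Categories are graded supercategories over $\Bbbk$, and $\Hom(X,Y)$ is the whole graded superspace of morphisms. Individual morphisms are taken to be homogeneous. A supernatural transformation $\alpha\maps G\to G'$ satisfies
\[
\alpha Y\circ Gf=(-1)^{|\alpha||f|}\,G'f\circ\alpha X\qquad\text{for }f\maps X\to Y,
\]
and we often write $\alpha$ for the component $\alpha X$. The opposite of a category is formed by reversing composition, with no sign.

Differentials, chain maps, and homotopies are even of degree zero, so the bounded homotopy category $K^b$ is triangulated. Our categories have grading and parity shifts, and a chain map of any other degree or parity is an even degree zero map to a shifted complex. A superfunctor that is an equivalence on $K^b$ is therefore a superequivalence.

The symbol $\pm$ stands for a sign depending only on the indices and parities involved. Each term of a sum has its own sign.

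\section{Odd nilHecke algebra and its Koszul complex}\label{sec:nil}

\subsection{The odd nilHecke algebra}
The superalgebra $\ONH_n$ has odd generators $x_1,\dots,x_n$ of degree $2$ and $\tau_1,\dots,\tau_{n-1}$ of degree $-2$. They satisfy
\[
\tau_i^2=0,\qquad \tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\qquad
x_i\tau_i+\tau_ix_{i+1}=1=\tau_ix_i+x_{i+1}\tau_i,
\]
and generators involving disjoint sets of strands anticommute. The relations are preserved by reversing products, so statements about left modules have versions for right modules. They are also preserved by the \emph{flip} $x_i\mapsto x_{n+1-i}$, $\tau_i\mapsto\tau_{n-i}$.

Let $h_m$ denote any sum of the form $\sum_{a+b=m}\pm x_1^ax_2^b$, with $h_{-1}=0$. Induction on $j$ gives
\begin{equation}\label{eq:slide}
x_1^j\tau_1=\pm\tau_1x_2^j+h_{j-1},\qquad \tau_1x_1^j=\pm x_2^j\tau_1+h_{j-1}.
\end{equation}

A reduced expression for $w\in\mf S_n$ determines an element $\tau_w$, which depends only on $w$ up to sign. The product $\tau_v\tau_w$ is $\pm\tau_{vw}$ if lengths add, and zero otherwise. Let $w_0$ be the longest element and put $x^\delta=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. The algebra $\ONH_n$ acts on the skew polynomial ring $\OPol_n$, and the joint kernel of the $\tau_i$ is a subring $\OL_n$.

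\begin{proposition}[{\cite[Section 2, Proposition 2.13, Corollary 2.14]{EKL}}]\label{prop:EKL}
The elements $\tau_w\cdot x^\delta$, $w\in\mf S_n$, form a basis of $\OPol_n$ as a right $\OL_n$-module, and $\tau_{w_0}\cdot x^\delta=\pm1$. The action gives an isomorphism $\ONH_n\cong\End_{\OL_n}(\OPol_n)$.
\end{proposition}

In particular we may fix $\theta=\pm x^\delta$ with $\tau_{w_0}\theta\tau_{w_0}=\tau_{w_0}$. Write $D(w)=\{i\mid \ell(s_iw)<\ell(w)\}$.

\begin{lemma}\label{lem:nil}
Let $V$ be a left $\ONH_n$-module.
\begin{enumerate}
\item There is a decomposition $V=\bigoplus_{w\in\mf S_n}V_w$ such that $\ker\tau_i=\tau_iV=\bigoplus_{i\in D(w)}V_w$ for all $i$. Moreover $\ker\tau_{w_0}=\sum_i\tau_iV$ and $\tau_{w_0}V=\bigcap_i\ker\tau_i$.
\item If $v\in V$ is killed by every $\tau_i$ and $0\le a\le n-1$, then $\tau_{n-1}\cdots\tau_1x_1^av=\pm\delta_{a,n-1}v$.
\end{enumerate}
\end{lemma}

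\begin{proof}
By Proposition~\ref{prop:EKL} and Morita theory, $V\cong\OPol_n\otimes_{\OL_n}V'$ for some $V'$. Put $V_w=(\tau_w\cdot x^\delta)\otimes V'$. Then (1) follows from the rule for $\tau_v\tau_w$.

For (2), we have $\tau_1x_1^av=h_{a-1}v$ by \eqref{eq:slide}, and $x_1$ anticommutes with $\tau_2,\dots,\tau_{n-1}$. Apply induction on $n$ to the strands $2,\dots,n$. Only the monomial $x_2^{n-2}$ contributes, and it occurs in $h_{a-1}$ exactly when $a=n-1$.
\end{proof}

We call $\bigcap_i\ker\tau_i$ the \emph{invariants} and $V/\sum_i\tau_iV$ the \emph{coinvariants} of $V$. By (1), the idempotent $\tau_{w_0}\theta$ projects onto the invariants, and the idempotent $\theta\tau_{w_0}$ has kernel $\sum_i\tau_iV$. For an $(\ONH_r,\ONH_s)$-bimodule $H$ we therefore have a bijection
\begin{equation}\label{eq:norm}
H\Big/\Bigl(\sum_i\tau_iH+\sum_kH\tau_k\Bigr)\xrightarrow{\ \sim\ }\{f\in H\mid\tau_if=0=f\tau_k\text{ for all }i,k\},
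\qquad [g]\mapsto\tau_{w_0}g\tau_{w_0},
\end{equation}
with inverse $f\mapsto[\theta f\theta]$.

\subsection{The Koszul complex}
For a left $\ONH_n$-module $V$ and $0\le r\le n$, put
\[
W_r=\bigcap_{i<r}\ker\tau_i,\qquad K_r(V)=W_r\Big/\sum_{i>r}\tau_iW_r .
\]
Thus we take invariants on the first $r$ strands and coinvariants on the others. The inclusion $W_r\subseteq W_{r-1}$ induces a map $K_r(V)\to K_{r-1}(V)$.

\begin{proposition}\label{prop:koszul}
For $n\geq1$, the sequence $0\to K_n(V)\to\cdots\to K_0(V)\to0$ is exact.
\end{proposition}

\begin{proof}
For $i>r$, the space $W_r$ is stable under $x_i$ and $\tau_i$, and $\tau_iv=0$ implies $v=\tau_ix_iv$. Hence $\tau_iW_r=W_r\cap\ker\tau_i$. By Lemma~\ref{lem:nil}(1), $K_r(V)$ is then the sum of the $V_w$ with
\[
\{1,\dots,r-1\}\subseteq D(w)\subseteq\{1,\dots,r\}.
\]
For $0\le k<n$ let $C_k$ be the sum of the $V_w$ with $D(w)=\{1,\dots,k\}$, and put $C_{-1}=C_n=0$. Then $K_r(V)=C_r\oplus C_{r-1}$. The map to $K_{r-1}(V)$ is zero on $C_r$ and the identity on $C_{r-1}$.
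\end{proof}

\section{The odd 2-category and partial traces}\label{sec:2cat}

\subsection{2-representations}
The 2-supercategory $\mf U$ is defined by generators and relations \cite{BE2}, so its 2-representations can be described as follows. We require the weight categories to be additive and idempotent complete, as is needed for $\Theta$ to act.

\begin{definition}\label{def:2rep}
A \emph{2-representation} of $\mf U$ is a graded supercategory $\cV=\bigoplus_{\nu\in\Z}\cV_\nu$ with grading and parity shifts, together with superfunctors $E\maps\cV_\nu\to\cV_{\nu+2}$ and $F\maps\cV_\nu\to\cV_{\nu-2}$ and the following data.
\begin{enumerate}
\item Odd supernatural transformations $x\maps E\to E$ and $\tau\maps E^2\to E^2$, of degrees $2$ and $-2$, such that $x_i=E^{i-1}xE^{n-i}$ and $\tau_i=E^{i-1}\tau E^{n-i-1}$ define an action of $\ONH_n$ on $E^n$.
\item An even unit $\eta\maps1\to FE$ and an even counit $\varepsilon\maps EF\to1$ making $F$ right adjoint to $E$.
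\end{enumerate}
Put $\sigma=FE\varepsilon\circ F\tau F\circ\eta EF$, $\varepsilon_b=\varepsilon\circ x^bF$, and $\eta_a=Fx^a\circ\eta$. The following maps are required to be invertible on $\cV_\nu$:
\begin{align}
(\sigma,\varepsilon_0,\dots,\varepsilon_{\nu-1})&\maps EF\to FE\oplus1^{\oplus\nu}&&\text{if }\nu\geq0,\label{eq:inv+}\\
(\sigma,\eta_0,\dots,\eta_{-\nu-1})&\maps EF\oplus1^{\oplus-\nu}\to FE&&\text{if }\nu\le0.\label{eq:inv-}
\end{align}
We call $\cV$ \emph{integrable} if every object is killed by some power of $E$ and some power of $F$.
\end{definition}

We shift the grading of $F$ on each weight category so that $\eta$ and $\varepsilon$ have degree zero.

The adjunction assigns to $\alpha\in\End(E^n)$ its mate $\alpha^*\in\End(F^n)$. Taking mates reverses the order of the strands, and $(\alpha\beta)^*=(-1)^{|\alpha||\beta|}\beta^*\alpha^*$. It follows that $x^*$ and $-\tau^*$ define an action of $\ONH_n$ on $F^n$. We again denote its generators by $x_i,\tau_i$, numbered from the left.

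\begin{lemma}\label{lem:op}
The opposite category $\cV^{\op}$ is a 2-representation, with weights negated and with $(F,E,x^*,-\tau^*,\varepsilon,\eta)$ in place of $(E,F,x,\tau,\eta,\varepsilon)$.
\end{lemma}

\begin{proof}
The nilHecke relations are preserved by reversing products, and $F$ is left adjoint to $E$ on $\cV^\op$. By the triangle identities, the new $\sigma$, $\varepsilon_b$, $\eta_a$ are the old $-\sigma$, $\pm\eta_b$, $\pm\varepsilon_a$. So \eqref{eq:inv+} and \eqref{eq:inv-} are interchanged.
\end{proof}

\subsection{Divided powers}\label{sec:divided}
For $G\in\{E,F\}$, let $G^{(n)}$ and $G^{[n]}$ be the images of the idempotents $\theta\tau_{w_0}$ and $\tau_{w_0}\theta$ on $G^n$. By Lemma~\ref{lem:nil}(1) and its version for right modules, the projection $G^n\to G^{(n)}$ is the joint cokernel of the $\tau_i$, and the inclusion $G^{[n]}\to G^n$ is their joint kernel. Moreover, $\Hom(Y,G^{(n)}X)$ and $\Hom(Y,G^{[n]}X)$ are the coinvariants and the invariants of $\Hom(Y,G^nX)$. For maps in the other direction the two roles are exchanged. The identity of $G^{a+b}$ induces even degree zero maps
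\begin{equation}\label{eq:can}
G^{(a)}G^{(b)}\to G^{(a+b)},\qquad G^{[a+b]}\to G^{[a]}G^{[b]},
\end{equation}
and the first of these is an associative multiplication.

\subsection{Partial traces}
For $f\maps EX\to Z$, let $\hat f=Ff\circ\eta\maps X\to FZ$ be the adjoint map. From $\varepsilon\circ E\hat f=f$ and supernaturality we get
\begin{equation}\label{eq:hat}
\sigma\circ E\hat f=\pm\,(Ef\circ\tau_1)^{\wedge},\qquad \varepsilon_b\circ E\hat f=\pm f\circ x_1^b,
\end{equation}
where both signs are positive if $f$ is even.

By a \emph{coefficient} we mean a homogeneous supernatural endomorphism of the identity functor of $\cV_\nu$. Coefficients commute with morphisms up to sign. The inversion relations provide a homogeneous transformation $t\maps FE\to1$ on each $\cV_\nu$ such that
\begin{align}
t\circ\sigma&=\varepsilon_\nu+\textstyle\sum_{b<\nu}c_b\circ\varepsilon_b\quad\text{for some coefficients }c_b&&\text{if }\nu\geq0,\label{eq:t+}\\
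t\circ\sigma&=0,\qquad t\circ\eta_a=\delta_{a,-\nu-1}\quad\text{for }0\le a<-\nu&&\text{if }\nu<0.\label{eq:t-}
\end{align}
Indeed, for $\nu\geq0$ take the first component of the composite of $\varepsilon_\nu$ with the inverse of \eqref{eq:inv+}. For $\nu<0$ take the last component of the inverse of \eqref{eq:inv-}.

The \emph{partial trace} of $f\maps EX\to EY$ is $\tr(f)=t\circ\hat f\maps X\to Y$. It satisfies
\begin{equation}\label{eq:trnat}
\tr(Eg\circ f\circ Eg')=\pm\, g\circ\tr(f)\circ g',\qquad \tr(x_1^a)=t\circ\eta_a .
\end{equation}
An endomorphism of $E$ is \emph{monic of degree $n$} if it has the form $\pm x^n+\sum_{b<n}c_bx^b$ with coefficients $c_b$. For $n<0$ this means that it is zero.

\begin{lemma}\label{lem:curl}
For $j\geq0$, the endomorphism $\tr(x_1^j\tau_1)$ of $E\maps\cV_{\nu-2}\to\cV_\nu$ is monic of degree $\nu+j$.
\end{lemma}

\begin{proof}
Taking $f$ to be the identity in \eqref{eq:hat} gives $\hat\tau=\sigma E\circ E\eta$ and $\varepsilon_bE\circ E\eta=x^b$. So the case $j=0$ follows from \eqref{eq:t+} and \eqref{eq:t-}. In general, \eqref{eq:slide} and \eqref{eq:trnat} give
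\[
\tr(x_1^j\tau_1)=\pm\tr(\tau_1)\,x^j+\sum_{a+b=j-1}\pm(t\circ\eta_a)\,x^b .
\]
If $\nu\geq0$, the leading term comes from the first summand. If $\nu<0$, that summand vanishes, as do the terms with $a<-\nu-1$. The term with $a=-\nu-1$, present when $\nu+j\geq0$, is $\pm x^{\nu+j}$.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $f\maps EX\to EY$ be a morphism of $\cV_\nu$ and let $j\geq0$. Then
\[
\tr(x_1^j\tau_1\circ Ef\circ\tau_1)=\pm E\tr(x_1^jf)+\sum_{\substack{a,b\geq0\\ a+b<\nu+j}}c_{ab}\,x_1^af x_1^b
\]
for some coefficients $c_{ab}$, with $c_{ab}=\pm1$ whenever $a+b=\nu+j-1$.
\end{proposition}

\begin{proof}
Suppose first that $j=0$. For coefficients $c_{ab}$ to be chosen, consider the transformation
\[
\Phi=tE\circ F\tau\circ\sigma E-\sum_{a+b<\nu}c_{ab}\,x^a\circ\varepsilon_bE\ \maps\ EFE\to E
\]
on $\cV_{\nu-2}$, and write $\Phi(f)=\Phi Y\circ E\hat f$. By \eqref{eq:hat},
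\[
\Phi(f)=\pm\tr(\tau_1\circ Ef\circ\tau_1)+\sum_{a+b<\nu}\pm c_{ab}\,x_1^afx_1^b .
\]
Since $Et\circ E\hat f=E\tr(f)$, it suffices to choose the $c_{ab}$, with the stated leading values, so that $\Phi=\pm Et$.

We choose them by taking $f=\tau$. The braid relation, \eqref{eq:trnat}, and Lemma~\ref{lem:curl} give
\[
\tr(\tau_1\tau_2\tau_1)=\tr(\tau_2\tau_1\tau_2)=\pm\tau_1\tr(\tau_1)\tau_1=\sum_{0\le n\le\nu}\pm c_n\,\tau_1x_1^n\tau_1,
\]
where $c_\nu=1$ if $\nu\geq0$. Applying \eqref{eq:slide} twice, we have
\[
\tau_1x_1^n\tau_1=h_{n-1}\tau_1=\sum_{a+b=n-1}\bigl(\pm x_1^a\tau_1x_1^b+x_1^ah_{b-1}\bigr).
\]
Put $c_{ab}=\pm c_{a+b+1}$, with the signs that cancel the terms $x_1^a\tau_1x_1^b$ in $\Phi(\tau)$. What remains is a polynomial in $x_1,x_2$ of degree at most $\nu-2$ in $x_2$. For $\nu\geq2$ the power $x_2^{\nu-2}$ occurs exactly once, for $n=\nu$ and $a=0$. Thus $\Phi(\tau)=\sum_{0\le k\le\nu-2}g_kE\circ x_2^k$, with $g_k\in\End(E)$ and $g_{\nu-2}=\pm1$. On the other hand, $\Phi(\tau)=(\Phi\circ E\sigma)E\circ EE\eta$. By adjunction,
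\begin{equation}\label{eq:Phi}
\Phi\circ E\sigma=\sum_{0\le k\le\nu-2}g_k\circ E\varepsilon_k .
\end{equation}

If $\nu\geq2$, compare \eqref{eq:Phi} with \eqref{eq:t+} in weight $\nu-2$. For the appropriate sign we obtain a relation
\[
(\Phi\mp Et)\circ E\sigma+\sum_{0\le k<\nu-2}g_k'\circ E\varepsilon_k=0 .
\]
The image under $E$ of \eqref{eq:inv+} in weight $\nu-2$ is invertible, so $\Phi=\pm Et$.

If $\nu\le1$, then $\Phi\circ E\sigma=0$. By \eqref{eq:inv-} and \eqref{eq:t-} in weight $\nu-2$, it remains to show that $\Phi\circ E\eta_a=\Phi(x^a)$ equals $\pm\delta_{a,1-\nu}$ for $0\le a\le1-\nu$. For $\nu=1$ we have $\Phi(1)=\pm c_{00}=\pm1$, since $\tau^2=0$. For $\nu\le0$ we have
\[
\Phi(x^a)=\pm\tr(\tau_1x_2^a\tau_1)=\tr(h_{a-1}\tau_1)=\sum_{i+k=a-1}\pm x^k\tr(x_1^i\tau_1).
\]
Here $i\le-\nu$. By Lemma~\ref{lem:curl}, a term is zero unless $i=-\nu$, in which case $a=1-\nu$ and the term is $\pm1$. This completes the case $j=0$.

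For general $j$, formula \eqref{eq:slide} gives
\[
x_1^j\tau_1\circ Ef\circ\tau_1=\pm\tau_1\circ E(x_1^jf)\circ\tau_1+\sum_{0\le a<j}\pm E(x_1^af)\circ x_1^{j-1-a}\tau_1 .
\]
Take partial traces. By the case $j=0$, the first summand produces $\pm E\tr(x_1^jf)$ and the required terms with $a\geq j$. By Lemma~\ref{lem:curl}, the remaining summands produce those with $a<j$.
\end{proof}

\section{Braiding complexes}\label{sec:braid}

From now on $\cV$ is an integrable 2-representation.

\subsection{Definition of the superequivalences}

\begin{definition}[\cite{ELV}]
The complex $\Theta1_\lambda$ has the term $F^{(\lambda+r)}E^{(r)}$ in cohomological degree $r\geq\max(0,-\lambda)$. Its differential is the composite
\[
F^{(\lambda+r)}E^{(r)}\xrightarrow{\ \eta\ }F^{(\lambda+r)}FEE^{(r)}\to F^{(\lambda+r+1)}E^{(r+1)},
\]
where the second map is given by \eqref{eq:can}.
\end{definition}

In \cite{ELV} the divided powers of both $E$ and $F$ are cut out by idempotents of the form (staircase monomial)$\,\cdot\,\tau_{w_0}$, and the differential is $\eta$ followed by these idempotents. By Section~\ref{sec:divided} they are the projections onto the joint cokernels. So the two complexes agree up to an overall grading shift.

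\subsection{Shifted complexes}
Let $L\in\cV_\mu$ and $M\in\cV_\lambda$. For $r,s\geq0$ with $\mu+2s=\lambda+2r$, let $B^r(L,M)$ be the two-sided coinvariants of the bimodule $\Hom(E^sL,E^rM)$, as on the left of \eqref{eq:norm}. For other $r$ put $B^r(L,M)=0$. Define
\[
d\maps B^r(L,M)\to B^{r+1}(L,M),\qquad d[g]=[Eg].
\]
We have $d^2=0$, because $E^2g=(x_1\tau_1+\tau_1x_2)\circ E^2g$ and $\tau_1$ commutes with $E^2g$ up to sign.

\begin{theorem}\label{thm:vanish}
If $\lambda+\mu<0$, then $B(L,M)$ is acyclic.
\end{theorem}

\begin{proof}
Use \eqref{eq:norm} to identify $B^r(L,M)$ with the space of maps $f\maps E^sL\to E^rM$ killed on both sides by all the $\tau_i$. The longest element of $\mf S_{r+1}$ is $s_r\cdots s_1$ times the longest element on the strands $2,\dots,r+1$. Hence the differential becomes
\[
df=\pm\tau_r\cdots\tau_1\circ Ef\circ\tau_1\cdots\tau_s .
\]
Let $\nu=\lambda+2r=\mu+2s$, and put $j=-\frac{\lambda+\mu}2-1$. Then $j\geq0$ and $\nu+j=r+s-1$. We compute $\tr(x_1^j\,df)$.

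Suppose that $r,s\geq1$. By \eqref{eq:trnat}, the map $f'=\tr(x_1^jf)$ is killed on both sides by all the $\tau_i$, so it lies in $B^{r-1}(L,M)$. By \eqref{eq:trnat} and Proposition~\ref{prop:trace},
\begin{align*}
\tr(x_1^j\,df)&=\pm\tau_{r-1}\cdots\tau_1\circ\tr(x_1^j\tau_1\circ Ef\circ\tau_1)\circ\tau_1\cdots\tau_{s-1}\\
&=\pm df'+\sum_{a+b\le r+s-2}\pm c_{ab}\,\tau_{r-1}\cdots\tau_1x_1^a\,f\,x_1^b\tau_1\cdots\tau_{s-1}.
\end{align*}
By Lemma~\ref{lem:nil}(2) and its version for right modules, a term of the sum vanishes if $a<r-1$ or $b<s-1$. The only other term has $(a,b)=(r-1,s-1)$, and it equals $\pm f$. So $df=0$ implies $f=\pm df'$.

If $r=0$ or $s=0$, we claim that $\tr(x_1^j\,df)=\pm f$, so that $d$ is injective. For $s=0<r$, this trace is $\pm\tau_{r-1}\cdots\tau_1\tr(x_1^j\tau_1)f$. Since $\tr(x_1^j\tau_1)$ is monic of degree $r-1$, the claim follows from Lemma~\ref{lem:nil}(2). For $r=0<s$, the trace is $\pm f\tr(x_1^j\tau_1)\tau_1\cdots\tau_{s-1}$, and the same argument applies on the right. For $r=s=0$, we have $j=-\nu-1$, and the trace is $\pm(t\circ\eta_j)f=\pm f$ by \eqref{eq:t-}.
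\end{proof}

\subsection{Gluing the weight categories}

\begin{definition}
Let $\cP$ be the additive category with the same objects as $\cV$ and the following morphisms. For $L\in\cV_\mu$ and $M\in\cV_\lambda$,
\[
\cP(L,M)=\begin{cases}\Hom(L,F^{(s)}M)&\text{if }\lambda-\mu=2s\text{ with }s\in\Z_{\geq0},\\ 0&\text{otherwise.}\end{cases}
\]
The composite of $f\maps L\to F^{(a)}M$ and $g\maps M\to F^{(b)}N$ is $F^{(a)}g\circ f$ followed by the multiplication $F^{(a)}F^{(b)}N\to F^{(a+b)}N$.
\end{definition}

This is the Kleisli category of the monad $\bigoplus_sF^{(s)}$. Each $\cV_\mu$ is a full subcategory of $\cP$, and its inclusion has a right adjoint $U_\mu\maps\cP\to\cV_\mu$. This adjoint sends $M\in\cV_{\mu+2s}$ to $F^{(s)}M$ for $s\geq0$ and kills the other weight categories. It is the identity on $\cV_\mu$.

For $M\in\cV_\lambda$ we define two sequences in $\cP$, with $M$ in cohomological degree zero:
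\[
TM=\bigl(M\to EM\to E^{(2)}M\to\cdots\bigr),\qquad
SM=\bigl(\cdots\to F^{[2]}M\to FM\to M\bigr).
\]
Their arrows are the morphisms of $\cP$ given by the maps
\[
E^{(r)}M\xrightarrow{\ \eta\ }FEE^{(r)}M\to FE^{(r+1)}M
\qquad\text{and}\qquad F^{[r+1]}M\to FF^{[r]}M
\]
of $\cV$, obtained from \eqref{eq:can}. Both sequences are bounded, by integrability.

Put $\cD=K^b(\cP)$. For $X,Y\in\cD$, write $X\perp Y$ if $\Hom_\cD(X,Y[i])=0$ for all $i$.

\begin{proposition}\label{prop:perp}
Let $L\in\cV_\mu$ and $M\in\cV_\lambda$. Then $TM$ and $SM$ are complexes, and:
\begin{enumerate}
\item $L\perp TM$ if $\lambda+\mu<0$;
\item $SM\perp L$ if $\lambda+\mu>0$;
\item $TM\perp L$ if $\mu\neq\lambda$;
\item $L\perp SM$ if $\mu\neq\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We identify the four sequences of morphism spaces, using Section~\ref{sec:divided}.

(1) The terms of $\cP(L,TM)$ are $\Hom(L,F^{(s)}E^{(r)}M)$, with $\mu+2s=\lambda+2r$. By adjunction these are the coinvariants of $\Hom(E^sL,E^rM)$, and inserting $\eta$ corresponds to $g\mapsto Eg$. Hence $\cP(L,TM)=B(L,M)$, and Theorem~\ref{thm:vanish} applies.

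(2) The terms of $\cP(SM,L)$ are $\Hom(F^{[r]}M,F^{(s)}L)$, with $\mu-2s=\lambda-2r$. These are the coinvariants of $\Hom(F^rM,F^sL)$, and the arrows are $[g]\mapsto[Fg]$. This is $B(L,M)$ for the 2-representation $\cV^\op$ of Lemma~\ref{lem:op}, in which $L$ and $M$ have weights $-\mu$ and $-\lambda$. Theorem~\ref{thm:vanish} applies again.

These two identifications hold for all $L$. By the Yoneda lemma, $TM$ and $SM$ are therefore complexes.

(3) The complex $\cP(TM,L)$ is zero unless $\mu-\lambda=2n$ for an integer $n\geq0$. Its terms are then
\[
\Hom(E^{(r)}M,F^{(n-r)}L)\cong\Hom(M,F^{[r]}F^{(n-r)}L)=K_r\bigl(\Hom(M,F^nL)\bigr).
\]
Under this adjunction, the differential is induced by the identity of $F^nL$. By Proposition~\ref{prop:koszul} the complex is acyclic for $n\geq1$.

(4) The complex $\cP(L,SM)$ is zero unless $\lambda-\mu=2n$ for an integer $n\geq0$. Its terms are then $\Hom(L,F^{(n-r)}F^{[r]}M)$, and its differential is induced by the identity of $F^nM$. This is the Koszul complex of the module $\Hom(L,F^nM)$ twisted by the flip, so it is acyclic for $n\geq1$.
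\end{proof}

The complex $TM$ is natural in $M$, so totalization gives a triangulated functor $T\maps K^b(\cV_\lambda)\to\cD$. Comparing definitions, we find
\begin{equation}\label{eq:UT}
\Theta1_\lambda=U_{-\lambda}\circ T .
\end{equation}
The relation $\perp$ is preserved by cones in each variable. So (1) and (3) hold for $M\in K^b(\cV_\lambda)$, and in each statement $L$ may be replaced by a bounded complex whose terms have the permitted weights. We also have $\Hom_\cD(Y,X)=\Hom(Y,U_\mu X)$ for $Y\in K^b(\cV_\mu)$. Taking $Y=U_\mu X$ in (1) and (4) gives, for $M$ of weight $\lambda$,
\begin{equation}\label{eq:U0}
U_\mu TM\cong0\quad\text{if }\lambda+\mu<0,\qquad U_\mu SM\cong0\quad\text{if }\mu\neq\lambda .
\end{equation}
Finally, there are evident chain maps $TM\to M$ and $M\to SM$. The cone of the first is isomorphic in $\cD$ to a complex with terms of weight greater than $\lambda$. The cone of the second is isomorphic to one with terms of weight less than $\lambda$.

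\subsection{Invertibility}

\begin{theorem}\label{thm:main}
For every integrable 2-representation $\cV$ of $\mf U$ and every $\lambda\in\Z$, the functor $\Theta1_\lambda\maps K^b(\cV_\lambda)\to K^b(\cV_{-\lambda})$ is an equivalence.
\end{theorem}

\begin{proof}
Write $U=U_{-\lambda}$, so that $\Theta=UT$. The numbers (1)--(4) refer to Proposition~\ref{prop:perp}.

\emph{Step 1: $T$ is fully faithful.} Let $M,M'\in K^b(\cV_\lambda)$. The maps $TM\to M$ and $TM'\to M'$ induce
\[
\Hom_\cD(TM',TM)\to\Hom_\cD(TM',M)\leftarrow\Hom(M',M).
\]
The first arrow is bijective by (3). The second is bijective because $\cP$ has no nonzero morphisms from a higher weight to a lower one. The resulting bijection sends $Tf$ to $f$.

\emph{Step 2: $\Theta$ is fully faithful.} Fix $M\in K^b(\cV_\lambda)$. The objects $X\in\cD$ for which
\[
U\maps\Hom_\cD(X,TM[i])\to\Hom(UX,UTM[i])
\]
is bijective for all $i$ form a triangulated subcategory. It contains:
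\begin{itemize}
\item every $L\in\cV_{-\lambda}$, by adjunction;
\item every $L\in\cV_\mu$ with $\mu<-\lambda$, since $L\perp TM$ by (1) and $UL=0$;
\item every $SL$ with $L\in\cV_\mu$ and $\mu>-\lambda$. Indeed, the terms of $TM$ have weight at least $\lambda$, so $SL\perp TM$ by (2), and $USL\cong0$ by \eqref{eq:U0}.
\end{itemize}
Using the maps $L\to SL$ and ascending induction on $\mu$, we see that it contains every $\cV_\mu$. Hence it is all of $\cD$. Now take $X=TM'$ and apply Step 1.

\emph{Step 3: $\Theta$ is essentially surjective.} Let $\cA\subseteq\cD$ be the triangulated subcategory generated by the $TM$ with $M\in\cV_\mu$, $\mu\le\lambda$. Let $\cB$ be the one generated by the $\cV_\mu$ with $\mu>\lambda$. By (3) we have $\cA\perp\cB$. It follows from the octahedral axiom that the objects $X$ admitting a distinguished triangle
\[
X'\to X\to X''\to X'[1],\qquad X'\in\cA,\quad X''\in\cB,
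\]
form a triangulated subcategory. Using the maps $TM\to M$ and descending induction on $\mu$, we see that this subcategory contains every $\cV_\mu$. So every $X\in\cD$ admits such a triangle.

Take $X=SN$ with $N\in\cV_{-\lambda}$. By (2) we have $SN\perp X''$, and also $X'\perp X''$. Hence $X''\perp X''$, so $X''\cong0$ and $SN\in\cA$. By Step 2, the essential image of $\Theta$ is a triangulated subcategory. The functor $U$ sends the generators of $\cA$ into it, by \eqref{eq:UT} for $\mu=\lambda$ and by \eqref{eq:U0} for $\mu<\lambda$. It therefore contains $USN=N$. As the objects $N$ generate $K^b(\cV_{-\lambda})$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:even}
The proof applies to the even 2-category. There $x$ and $\tau$ are even, distant generators commute, and the mixed relations read $x_i\tau_i-\tau_ix_{i+1}=1=\tau_ix_i-x_{i+1}\tau_i$. The flip sends $\tau_i$ to $-\tau_{n-i}$, and Proposition~\ref{prop:EKL} becomes the classical statement about Schubert polynomials. Nothing else changes except signs that we have left unspecified.
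\end{remark}

\section{Applications}\label{sec:app}

\subsection{Derived categories}
Brundan and Ellis \cite{BE2} prove that $E$ is also right adjoint to $F$, up to grading and parity shifts. We use this only for the following standard consequence of Theorem~\ref{thm:main}.

\begin{corollary}
If the categories of even degree zero morphisms in the $\cV_\lambda$ are abelian, then $\Theta1_\lambda$ induces an equivalence $D^b(\cV_\lambda)\to D^b(\cV_{-\lambda})$.
\end{corollary}

\begin{proof}
The functors $E$ and $F$ have adjoints on both sides, so their divided powers are exact. The right adjoint of $\Theta1_\lambda$ is given by the dual complex, whose terms are shifts of the exact functors $F^{(r)}E^{(\lambda+r)}$. By Theorem~\ref{thm:main} it is inverse to $\Theta1_\lambda$ on homotopy categories. Both functors preserve acyclic complexes, so they descend to inverse equivalences.
\end{proof}

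\subsection{Spin symmetric groups}
In \cite[Section 6]{ELV} and \cite{BK}, the odd and even invertibility theorems are applied to the 2-representations on cyclotomic quiver Hecke superalgebras constructed in \cite{KKO,KKO2}. This gives derived equivalences between blocks whose weights lie in one Weyl group orbit. Combined with \cite{KKT,KL}, it gives Brou\'e's conjecture for the double covers of the symmetric and alternating groups. We do not repeat those deductions. Theorem~\ref{thm:main} and Remark~\ref{rem:even} supply both of the invertibility statements on which they rely.

\end{document}
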